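\documentclass[a4paper,12pt]{article}

\title{Pro-$p$ groups with prescribed proper quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{mathrsfs}
\usepackage{ntheorem}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\theorembodyfont{\normalfont}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\1}{\mathbf{1}}
\newcommand{\JNNcF}{JNN$_{c}$F}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Prop}{\mathscr{P}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\set}[2]{\{\,#1\mid#2\,\}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
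\newcommand{\qed}{\hspace*{\fill}$\square$}
\newenvironment{proof}[1][Proof]{%
  \begin{trivlist}\item[]\textsc{#1:}}{\qed\end{trivlist}}

\begin{document}

\maketitle

\begin{abstract}
  Given any sequence $Y_{1}, Y_{2}, \dots$ of finitely generated
  pro-$p$ groups, we construct a $2$-generator pro-$p$ group~$G$ that
  virtually maps onto each~$Y_{n}$, while every proper quotient of an
  open subgroup of~$G$ is virtually a section of a direct product of
  finitely many copies of~$\Zp$ and of the~$Y_{n}$.

  In particular, for each $c \geq 1$ there is a Fitting-free pro-$p$
  group whose open subgroups have as proper quotients precisely all
  the finitely generated virtually class-$c$ nilpotent pro-$p$ groups,
  and which has no just infinite subnormal subgroup.  This answers the
  challenge of Klopsch and Quick to find hereditarily \JNNcF\ groups
  unlike their extensions of hereditarily just infinite groups.  The
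  method also gives an elementary construction of hereditarily just
  infinite pro-$p$ groups.
\end{abstract}


\section{Introduction and Main Results}

Let $\Prop$ be a group-theoretic property.  A profinite group is
\emph{just non-$\Prop$} if it lacks~$\Prop$ although its quotient by
any non-trivial closed normal subgroup has~$\Prop$.  It is
\emph{hereditarily just non-$\Prop$} if each of its open subgroups is
just non-$\Prop$.  Taking $\Prop$ to be finiteness gives the just
infinite groups.  By work of Wilson~\cite{JSW71,JSW00}, their study
reduces essentially to that of branch groups and of hereditarily just
infinite groups, and Hardy~\cite{Hardy} found a similar reduction when
$\Prop$ is the property of being virtually abelian.  The hereditary
groups are thus among the basic objects of the theory, but they are
hard to come by, especially among pro-$p$ groups.  The principal
sources of hereditarily just infinite pro-$p$ groups are algebraic
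groups over local fields, the Nottingham group and its relatives, and
the quotients of groups of positive weighted deficiency found by
Ershov and Jaikin-Zapirain~\cite{EJ}.  The iterated constructions of
Wilson~\cite{JSW-Large} give groups that are not virtually pro-$p$.

Klopsch and Quick~\cite{KQ} took $\Prop$ to be the property of being
virtually nilpotent of class at most~$c$, and called the resulting
groups \emph{\JNNcF}.  They extended much of Reid's structure theory
of just infinite groups~\cite{Reid10,Reid12} to those \JNNcF\ groups
that are \emph{Fitting-free}, that is, have no non-trivial abelian
normal subgroup.  Their hereditarily \JNNcF\ examples all have the
form $H \rtimes A$, with $H$ hereditarily just infinite and $A$
virtually nilpotent.  In such a group every non-trivial normal
subgroup of an open subgroup contains an open subgroup of~$H$, so that
all proper quotients are governed by the one group~$A$.  They asked
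how closely \JNNcF\ groups are tied to just infinite groups, and posed
the challenge of finding hereditarily \JNNcF\ groups of an essentially
different kind \cite[Section~1]{KQ}.  Our first theorem provides them.
Throughout, $p$~is an arbitrary prime.

\begin{THM}
  \label{thm:JNN}
  For each $c \geq 1$, there is a $2$-generator Fitting-free
  hereditarily \JNNcF\ pro-$p$ group~$G$ such that
  \begin{enumerate}
  \item no closed subnormal subgroup of~$G$ is just infinite;
  \item every finitely generated pro-$p$ group that is virtually
    nilpotent of class at most~$c$ is a quotient of an open subgroup
    of~$G$.
  \end{enumerate}
\end{THM}

Thus every quotient that the definition permits occurs, and all occur
within a single group.  For $c = 1$ this may be compared with Fink's
discrete branch group~\cite{Fink}, whose proper quotients are
virtually abelian and whose virtual first Betti number is infinite.
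A branch group, however, is virtually a direct product of non-trivial
isomorphic factors, and so is never hereditarily \JNNcF.

Nilpotency plays no part in the proof.  Our main result is that any
countable family of quotients can be prescribed.

\begin{THM}
  \label{thm:main}
  Let $Y_{1}, Y_{2}, \dots$ be finitely generated pro-$p$ groups.
  There is a $2$-generator pro-$p$ group~$G$ with closed normal
  subgroups $M_{0} > M_{1} > \cdots$ of trivial intersection such that
  \begin{enumerate}
  \item \label{i:subnormal}
    every non-trivial closed subnormal subgroup of~$G$ contains
    some~$M_{n}$;
  \item \label{i:upper}
    for each~$n$, an open subgroup of~$G/M_{n}$ embeds in a finite
    direct power of $\Zp \times Y_{1} \times \dots \times Y_{n}$;
  \item \label{i:lower}
    for each~$n \geq 1$, an open subgroup of~$G/M_{n+1}$ maps
    onto~$Y_{n}$;
  \item \label{i:layers}
    for each~$n$, the group $M_{n}/M_{n+1}$ is infinite and
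    $M_{n+1} \leq M_{n}'$.
  \end{enumerate}
\end{THM}

Open subgroups of a pro-$p$ group are subnormal, so \ref{i:subnormal}
and~\ref{i:upper} control all proper quotients of all open subgroups
of~$G$.  For many properties~$\Prop$ this control is exact.  By a
\emph{variety} we mean a class of pro-$p$ groups closed under taking
closed subgroups, quotients and Cartesian products.  It is
\emph{proper} if it omits some pro-$p$ group.

\begin{THM}
  \label{thm:variety}
  Let $\V$ be a proper variety containing~$\Zp$, or the union of an
  ascending sequence of such varieties.  There is a $2$-generator
  hereditarily just non-(virtually~$\V$) pro-$p$ group~$G$ such that
  the proper quotients of the open subgroups of~$G$ are, up to
  isomorphism, precisely the finitely generated pro-$p$ groups that
  are virtually in~$\V$.  No non-trivial closed subnormal subgroup
  of~$G$ is soluble or just infinite.
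\end{THM}

Theorem~\ref{thm:JNN} is the case when $\V$ consists of the nilpotent
groups of class at most~$c$.  Taking all nilpotent groups gives a
hereditarily just non-(virtually nilpotent) group that is not
\JNNcF\ for any~$c$.  Taking all soluble groups gives a hereditarily
just non-soluble pro-$p$ group that virtually maps onto every finitely
generated soluble pro-$p$ group.

The group~$G$ acts on a tower of finite oriented graphs and has a
cocycle with values in the permutation module of each graph.  The
cocycle at one level determines the action at the next, and the action
above a vertex depends on the values of the cocycle at its
\emph{neighbours}.  Three features of the graphs are used.  They are
oriented, so each new layer of~$G$ is generated by commutators.  They
are connected, so a non-trivial subnormal subgroup eventually moves
every vertex.  They are sparse, so a subnormal subgroup that moves
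every vertex contains all later layers.

Some of the ingredients have earlier models.  The iteration resembles
that of wreath products in product action, as in~\cite{JSW-Large} and
\cite[Section~6]{KQ}.  The device of equipping each vertex with a
function on other vertices is borrowed from the valuation functions of
Hubi\v{c}ka, Kone\v{c}n\'{y} and Ne\v{s}et\v{r}il~\cite{HKN}.
Proposition~\ref{prop:layer} is a relative of the double commutator
argument for branch groups (see~\cite[Theorem~4]{Grig00}).

Section~\ref{sec:prelims} describes the graphs and
Section~\ref{sec:construction} the groups.  In
Section~\ref{sec:subnormal} we study their subnormal subgroups.  The
theorems above are deduced in Section~\ref{sec:applications}, where we
also give a hereditarily just infinite version of the construction.


\section{Preliminaries}
\label{sec:prelims}

Except in Proposition~\ref{prop:abstract}, subgroups are closed,
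generation is topological, and homomorphisms, actions and cocycles are
continuous.  Groups act on the right and $[x,y] = x^{-1}y^{-1}xy$.  We
write $H'$ for the derived subgroup, $\Phi(H)$ for the Frattini
subgroup and $d(H)$ for the minimal number of generators of a pro-$p$
group~$H$.  Basic facts about pro-$p$ groups may be found
in~\cite[Chapter~1]{DDMS}.  In particular, $\Phi(H)$ is generated by
the commutators and $p$th powers, it is proper when $H \neq \1$, and
$d(H) = \dim H/\Phi(H)$ when $H$ is finitely generated.

\begin{lemma}
  \label{lem:Nakayama}
  Let $N \leq K$ be normal subgroups of a pro-$p$ group~$B$.  If
  $K = N[K,B]$, then $K = N$.
\end{lemma}

\begin{proof}
  In each finite quotient~$\bar{B}$ of~$B/N$, the image of~$K$
  satisfies $\bar{K} = [\bar{K},\bar{B}]$.  It is trivial because
  $\bar{B}$ is nilpotent.
\end{proof}

Let a pro-$p$ group~$P$ act on a finite set~$\Delta$, and let $R$ be
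$\Zp$ or one of its quotients.  The set~$R^{\Delta}$ of functions
$\Delta \to R$ is a $P$-module via $(\mu g)(\omega g) = \mu(\omega)$.
We write $e_{\omega}$ for the indicator function of $\omega \in
\Delta$.  A \emph{cocycle} is a map $\delta \colon P \to R^{\Delta}$
satisfying $\delta(gh) = \delta(g)h + \delta(h)$.  We need the
following form of Shapiro's Lemma.

\begin{lemma}
  \label{lem:Shapiro}
  Let $\tau_{1}, \dots, \tau_{d} \in \Delta$ lie in distinct orbits,
  and let $\psi_{i}$ be a homomorphism from the stabilizer
  of~$\tau_{i}$ to~$R$.  There is a cocycle $\varepsilon \colon P \to
  R^{\Delta}$ such that $\varepsilon(g)(\tau_{i}) = \psi_{i}(g)$
  whenever $g$ fixes~$\tau_{i}$.
\end{lemma}

\begin{proof}
  For $\omega$ in the orbit of~$\tau_{i}$, choose $u_{\omega} \in P$
  with $\tau_{i}u_{\omega} = \omega$, taking $u_{\tau_{i}} = 1$.  Put
  $\varepsilon(g)(\omega g) = \psi_{i}(u_{\omega} \, g \, u_{\omega
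    g}^{-1})$, and let $\varepsilon(g)$ vanish on the remaining
  orbits.
\end{proof}

\subsection{Expansions of oriented graphs}

An \emph{oriented graph} is a pair $(\Omega,E)$, where $\Omega$ is a
finite set and $E \subseteq \Omega \times \Omega$ never contains both
$(\omega,\zeta)$ and~$(\zeta,\omega)$.  In particular there are no
loops.  The members of~$E$ are called \emph{arcs}, and we put
$E(\omega) = \set{\zeta}{(\omega,\zeta) \in E}$.  Walks and distances
always follow the direction of the arcs.

\begin{defn}
  An oriented graph $(\Omega,E)$ is \emph{admissible} if $E \neq
  \varnothing$, there is a walk from any vertex to any other, and
  $E(\omega) \cap E(\zeta) \neq \varnothing$ for every $(\omega,\zeta)
  \in E$.
\end{defn}

\begin{example}
  \label{ex:base}
  Let $\ell \geq 9$ be a power of~$p$.  Put $\Omega_{0} = \Z/\ell\Z$
  and $E_{0}(\omega) = \omega + \{-1,2,3,4\}$.  No sum of two of these
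  four numbers is divisible by~$\ell$, so the graph is oriented.  Each
  of the four is a difference of two of them, and $-1$ generates
  $\Z/\ell\Z$.  Hence $(\Omega_{0},E_{0})$ is admissible.
\end{example}

\begin{defn}
  \label{def:expansion}
  Let $(\Omega,E)$ be admissible and let $(\Omega,D)$ be an oriented
  graph with $E \subseteq D$.  Let $r$ be a positive integer and let
  $q > 8r$ be a power of~$p$.  The \emph{expansion} of these data is
  the union~$\Omega^{+}$ of the \emph{fibres}
  \[
  F_{\omega} = \{\omega\} \times (\Z/q\Z)^{D(\omega)}, \qquad \omega
  \in \Omega,
  \]
  together with the following three sets of arcs:
  \begin{itemize}
  \item $E^{+}$ consists of the pairs $\bigl( (\omega,y), (\zeta,z)
    \bigr)$ such that $(\omega,\zeta) \in E$ and the functions $y$
    and~$z$ agree on $E(\omega) \cap E(\zeta)$;
  \item $S^{+}$ consists of the pairs $\bigl( (\omega,y), (\omega,y+v)
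    \bigr)$ where $v$ is the constant function~$1$;
  \item $T^{+}$ consists of the pairs $\bigl( (\omega,y), (\omega,y+v)
    \bigr)$ where $v$ is injective with values in $\{2,\dots,r\}$.
  \end{itemize}
  Two points of~$\Omega^{+}$ are \emph{adjacent} if they are joined,
  in either direction, by an arc of $A^{+} = E^{+} \cup S^{+} \cup
  T^{+}$.
\end{defn}

Every fibre has more than eight points.  Note also that adjacent
points of the same fibre differ in every coordinate.

\begin{lemma}
  \label{lem:expansion}
  With the above notation,
  \begin{enumerate}
  \item \label{i:oriented}
    $E^{+}$, $S^{+}$ and~$T^{+}$ are disjoint, and
    $(\Omega^{+},A^{+})$ is an oriented graph;
  \item \label{i:lift}
    every walk in $(\Omega,E)$ starting at~$\omega$ lifts to a walk in
    $(\Omega^{+},E^{+})$ starting at any given point of~$F_{\omega}$;
  \item \label{i:admissible}
    $(\Omega^{+},E^{+})$ is admissible;
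  \item \label{i:sparse}
    each point of\/~$\Omega^{+}$ is adjacent to fewer than a quarter
    of the points of any fibre.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part~\ref{i:oriented} holds because $(\Omega,E)$ is oriented,
  each~$D(\omega)$ is non-empty and $q > 2r$.  Part~\ref{i:lift} is
  immediate from the definition of~$E^{+}$.

  \ref{i:admissible}~Let $\bigl( (\omega,y), (\zeta,z) \bigr) \in
  E^{+}$ and choose $w \in E(\omega) \cap E(\zeta)$.  As $y$ and~$z$
  agree on this intersection, there is a function~$u$ on~$D(w)$ that
  agrees with~$y$ on $E(w) \cap E(\omega)$ and with~$z$ on $E(w) \cap
  E(\zeta)$.  Then $E^{+}$ contains arcs from both $(\omega,y)$
  and~$(\zeta,z)$ to~$(w,u)$.

  Now let $(\omega,y)$ and~$(\zeta,z)$ be arbitrary, and extend $y$
  and~$z$ by zero to~$\Omega$.  Take a walk $\omega = \omega_{0},
  \omega_{1}, \dots, \omega_{k} = \zeta$ that visits every vertex.
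  For $w \in D(\omega_{i})$, put $y_{i}(w) = z(w)$ if $w \in
  \{\omega_{0},\dots,\omega_{i}\}$ and $y_{i}(w) = y(w)$ otherwise.
  Then $y_{0} = y$ and $y_{k} = z$.  Where both are defined, $y_{i}$
  and~$y_{i+1}$ agree, since $\omega_{i+1} \notin D(\omega_{i+1})$.
  So the points $(\omega_{i},y_{i})$ form a walk.

  \ref{i:sparse}~Consider the points of~$F_{\zeta}$ adjacent
  to~$(\omega,y)$.  If $\zeta \neq \omega$ and there are any such
  points, then they have prescribed values on the non-empty set
  $E(\omega) \cap E(\zeta)$, so their proportion is at most~$1/q$.  If
  $\zeta = \omega$, their proportion is at most $2(r/q)^{|D(\omega)|}
  \leq 2r/q$.  Both bounds are less than~$1/4$.
\end{proof}


\section{A construction of pro-$p$ groups}
\label{sec:construction}

Fix a sequence $X_{1}, X_{2}, \dots$ of pro-$p$ groups, where $X_{m}$
is generated by two elements $s_{m}$ and~$t_{m}$, and put $X_{0} =
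\1$.  For each $m \geq 0$, we shall construct
\begin{itemize}
\item an oriented graph $(\Omega_{m},A_{m})$ and a partition $A_{m} =
  E_{m} \cup S_{m} \cup T_{m}$ such that $(\Omega_{m},E_{m})$ is
  admissible;
\item a $2$-generator pro-$p$ group~$P_{m}$ that acts on~$\Omega_{m}$
  and preserves each of $E_{m}$, $S_{m}$ and~$T_{m}$;
\item a cocycle $\delta_{m} \colon P_{m} \to \Zp^{\Omega_{m}}$;
\item an abelian normal subgroup~$I_{m}$ of~$P_{m}$ that acts
  trivially on~$\Omega_{m}$ and that $\delta_{m}$ maps isomorphically,
  as a $P_{m}$-module, onto a submodule of~$\Zp^{\Omega_{m}}$.
\end{itemize}
We identify $I_{m}$ with this submodule and write it additively.  We
denote by~$C_{m}$ the kernel of the action of~$P_{m}$ on~$\Omega_{m}$;
it is open and so finitely generated.  The arcs in~$S_{m}$ will carry
copies of~$X_{m}$, and those in~$T_{m}$ will serve to make the limit
group act faithfully.

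To begin, let $(\Omega_{0},E_{0})$ be the graph of
Example~\ref{ex:base} and put $S_{0} = T_{0} = \varnothing$.  Let
$P_{0} = \Z/\ell\Z \ltimes \Zp^{\Omega_{0}}$ be the regular wreath
product, acting on~$\Omega_{0}$ through its top group.  Let $I_{0}$ be
the base group and put $\delta_{0}(g,\mu) = \mu$.  Suppose now that
the objects have been constructed up to level~$m$.

\paragraph{The graph.}
Put $D_{m} = E_{m} \cup T_{m}$ and
\[
r_{m} = |\Omega_{m}| + \max_{n \leq m} d(C_{n}),
\]
and choose a power $q_{m} > 8r_{m}$ of~$p$.  Let $\Omega_{m+1}$,
$E_{m+1}$, $S_{m+1}$ and~$T_{m+1}$ be given by the expansion of these
data.

\paragraph{The action.}
Let $\varepsilon_{m} \colon P_{m} \to (\Z/q_{m}\Z)^{T_{m}}$ be a
cocycle that vanishes on~$I_{m}$; it will be specified shortly.
Define a cocycle $\gamma_{m} \colon P_{m} \to (\Z/q_{m}\Z)^{D_{m}}$ by
\begin{equation}
  \label{eq:gamma}
  \gamma_{m}(g)(\omega,\zeta) =
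  \begin{cases}
    \delta_{m}(g)(\zeta) & \text{if $(\omega,\zeta) \in E_{m}$}, \\
    \delta_{m}(g)(\zeta) + \varepsilon_{m}(g)(\omega,\zeta) &
    \text{if $(\omega,\zeta) \in T_{m}$},
  \end{cases}
\end{equation}
where $\delta_{m}$ is reduced modulo~$q_{m}$.  By the cocycle
identity, $P_{m}$ acts on~$\Omega_{m+1}$ via
\begin{equation}
  \label{eq:action}
  (\omega,y)g = (\omega g, y^{\ast}), \qquad \text{where} \quad
  y^{\ast}(\zeta g) = y(\zeta) + \gamma_{m}(g)(\omega g,\zeta g).
\end{equation}
The projection $\Omega_{m+1} \to \Omega_{m}$ is equivariant.  The
action preserves~$E_{m+1}$ because the first line of~\eqref{eq:gamma}
does not involve~$\omega$.  Moreover,
\begin{equation}
  \label{eq:difference}
  (\omega,y+v)g = (\omega g, y^{\ast} + vg), \qquad \text{where} \quad
  (vg)(\zeta g) = v(\zeta),
\end{equation}
so it preserves $S_{m+1}$ and~$T_{m+1}$.  An element $a \in I_{m}$
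acts by translations:
\begin{equation}
  \label{eq:translation}
  (\omega,y)a = \bigl( \omega, \, y + a|_{D_{m}(\omega)} \bigr).
\end{equation}

\paragraph{The group.}
Form the semidirect product $P_{m} \ltimes \bigl( \Zp^{\Omega_{m+1}}
\times X_{m}^{S_{m}} \bigr)$, in which $P_{m}$ permutes coordinates and
\[
(g,\mu,x)(h,\nu,z) = (gh, \, \mu h + \nu, \, x^{h}z).
\]
Let $P_{m+1}$ consist of the triples $(g,\mu,x)$ that satisfy
\begin{align}
  \sum_{\xi \in F_{\omega}} \mu(\xi) &= \delta_{m}(g)(\omega) &&
  \text{for all $\omega \in \Omega_{m}$}, \label{eq:mass} \\
  x(\omega,\zeta) &\equiv s_{m}^{\delta_{m}(g)(\omega)} \,
  t_{m}^{\delta_{m}(g)(\zeta)} \pmod{X_{m}'} &&
  \text{for all $(\omega,\zeta) \in S_{m}$}. \label{eq:X}
\end{align}
Each of these two conditions equates two cocycles of the semidirect
product, so $P_{m+1}$ is a closed subgroup.  It projects onto~$P_{m}$
with kernel
\[
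K_{m+1} = I_{m+1} \times (X_{m}')^{S_{m}},
\]
where $I_{m+1}$ is the module of functions in~$\Zp^{\Omega_{m+1}}$
with sum zero on every fibre.  We let $P_{m+1}$ act on~$\Omega_{m+1}$
through~$P_{m}$ and put $\delta_{m+1}(g,\mu,x) = \mu$.
Proposition~\ref{prop:layer} below, which uses only the levels already
constructed, shows that $P_{m+1}$ is again a $2$-generator group.

\paragraph{The choice of~$\varepsilon_{m}$.}
Necessarily $\varepsilon_{0} = 0$.  Let $m \geq 1$, so that $P_{m-1}$
acts on $\Omega_{0}, \dots, \Omega_{m}$.  We say that $T_{m}$
\emph{pins} a level $n < m$ if every element of~$P_{m-1}$ that fixes
some arc in~$T_{m}$ acts trivially on~$\Omega_{n}$.  If no level is
pinned, take $\varepsilon_{m} = 0$.

Otherwise let $n = n(m)$ be the largest pinned level and put $d =
d(C_{n})$.  Choose homomorphisms $\psi_{1}, \dots, \psi_{d} \colon
C_{n} \to \Z/q_{m}\Z$ whose kernels intersect in~$\Phi(C_{n})$.  For
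an arc $\bigl( (\omega,y), (\omega,y+v) \bigr)$ in~$T_{m}$, the set of
values of~$v$ depends only on the orbit of the arc,
by~\eqref{eq:difference}.  For fixed~$\omega$, there are at least
$r_{m-1} - |D_{m-1}(\omega)| \geq d$ possible sets of values.  We may
therefore choose $\tau_{1}, \dots, \tau_{d} \in T_{m}$ in distinct
orbits.  Their stabilizers in~$P_{m-1}$ project into~$C_{n}$.  Apply
Lemma~\ref{lem:Shapiro} to~$P_{m-1}$ and compose the resulting cocycle
with the projection $P_{m} \to P_{m-1}$.  This gives a
cocycle~$\varepsilon_{m}$, vanishing on~$I_{m}$, such that
\begin{equation}
  \label{eq:epsilon}
  \varepsilon_{m}(g)(\tau_{i}) = \psi_{i}(g_{n}) \qquad \text{whenever
    $g$ fixes $\tau_{i}$},
\end{equation}
where $g_{n}$ denotes the image of~$g$ in~$P_{n}$.

\subsection{Commutators}

Fix $m \geq 0$ and let $B_{m}$ be the preimage of~$I_{m}$
in~$P_{m+1}$.  For $a, b \in I_{m}$, define $a \wedge b \in
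\Zp^{A_{m}}$ by
\[
(a \wedge b)(\omega,\zeta) = a(\omega)b(\zeta) - a(\zeta)b(\omega).
\]
The next lemma is the key calculation.

\begin{lemma}
  \label{lem:commutator}
  There is a surjective homomorphism $\theta \colon \Zp^{A_{m}} \to
  K_{m+1}/[K_{m+1},B_{m}]$ with the following property.  If
  $\tilde{a}, \tilde{b} \in B_{m}$ are any preimages of $a, b \in
  I_{m}$, then $[\tilde{a},\tilde{b}]$ lies in~$K_{m+1}$ and
  represents $\theta(a \wedge b)$.
\end{lemma}

\begin{proof}
  Write $K = K_{m+1}$ and omit the subscript~$m$ from $B$, $D$, $S$,
  $X$, $q$, $s$ and~$t$.  Identify $F_{\omega}$ with the group
  $V_{\omega} = (\Z/q\Z)^{D(\omega)}$.  The functions on~$F_{\omega}$
  with sum zero then form the augmentation ideal~$J_{\omega}$ of the
  group ring~$\Zp[V_{\omega}]$, and
  \[
  K = \prod_{\omega \in \Omega_{m}} J_{\omega} \times \prod_{\sigma
    \in S} X'.
  \]
  Each factor is normal in~$B$, since $B$ acts trivially
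  on~$\Omega_{m}$.

  The group~$B$ induces all translations on~$V_{\omega}$.  This
  follows from~\eqref{eq:translation}: for $\zeta \in D(\omega)$, the
  translation by~$e_{\zeta}$ is induced by~$e_{\zeta} \in I_{0}$ if $m
  = 0$, and by $e_{\zeta} - e_{\zeta_{1}} \in I_{m}$ if $m \geq 1$,
  where $\zeta_{1}$ lies in the same fibre as~$\zeta$ and is not
  adjacent to~$\omega$.  Hence $[J_{\omega},B] = J_{\omega}^{2}$.
  Recall that the \emph{moment} map $\mu \mapsto \sum_{y \in
    V_{\omega}} \mu(y)\,y$ induces an isomorphism
  $J_{\omega}/J_{\omega}^{2} \cong V_{\omega}$.

  If $\sigma = (\omega,\zeta) \in S$, then $m \geq 1$ and $\omega$
  and~$\zeta$ are distinct points in a fibre with more than two
  points.  So $\bigl( a(\omega),a(\zeta) \bigr)$ takes all values
  in~$\Zp^{2}$ as $a$ ranges over~$I_{m}$.  By~\eqref{eq:X},
  \begin{equation}
    \label{eq:onto}
    \set{x(\sigma)}{(a,\mu,x) \in B} = X.
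  \end{equation}
  The commutator subgroup of the corresponding factor~$X'$ with~$B$ is
  therefore $[X',X]$.  We conclude that
  \[
  K/[K,B] \cong (\Z/q\Z)^{D} \times \bigl( X'/[X',X] \bigr)^{S}.
  \]
  The group $X'/[X',X]$ is generated by the image of~$[s,t]$.  Define
  $\theta$ to be reduction modulo~$q$ in the coordinates indexed
  by~$D$, and $\lambda \mapsto [s,t]^{\lambda}$ in those indexed
  by~$S$.

  Now let $\tilde{a} = (a,\mu,x)$ and $\tilde{b} = (b,\nu,z)$.  Since
  $a$ and~$b$ commute and act trivially on~$S$, comparison of
  $\tilde{a}\tilde{b}$ with~$\tilde{b}\tilde{a}$ gives
  \[
  [\tilde{a},\tilde{b}] = \bigl( 1, \; (\mu b - \mu) - (\nu a - \nu),
  \; [x,z] \bigr).
  \]
  On~$F_{\omega}$, the function~$\mu$ has sum~$a(\omega)$
  by~\eqref{eq:mass}, and $b$ acts as translation by~$b|_{D(\omega)}$.
  The moment of $\mu b - \mu$ on this fibre is therefore $a(\omega) \,
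  b|_{D(\omega)}$.  Likewise that of $\nu a - \nu$ is $b(\omega) \,
  a|_{D(\omega)}$.  This proves the claim in the coordinates indexed
  by~$D$.  For $\sigma \in S$, condition~\eqref{eq:X} and the
  bilinearity of commutators modulo~$[X',X]$ give
  $[x(\sigma),z(\sigma)] \equiv [s,t]^{(a \wedge b)(\sigma)}$, as
  required.
\end{proof}

\begin{lemma}
  \label{lem:indicator}
  Let $(\xi,\eta) \in A_{m}$.
  \begin{enumerate}
  \item \label{i:ind-all}
    There exist $a, b \in I_{m}$ with $a \wedge b = e_{(\xi,\eta)}$.
  \item \label{i:ind-g}
    If $m \geq 1$ and $g \in P_{m}$ is such that $\xi g$ is not
    adjacent to~$\eta$, then $a$ can be chosen of the form $u - ug$
    with $u \in I_{m}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  It suffices to find $a$ and~$b$ with $a(\xi) = b(\eta) = 1$ such
  that the only pair of adjacent points in $\operatorname{supp} a
  \times \operatorname{supp} b$ is $(\xi,\eta)$.  Indeed, for an
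  arc~$(\omega,\zeta)$, the term $a(\omega)b(\zeta)$ is then non-zero
  only if $(\omega,\zeta) = (\xi,\eta)$.  The term $a(\zeta)b(\omega)$
  always vanishes, because $(\eta,\xi)$ is not an arc.

  When $m = 0$, take $a = e_{\xi}$ and $b = e_{\eta}$.  Let $m \geq 1$
  and consider~\ref{i:ind-g}.  Since $g$ permutes the fibres,
  Lemma~\ref{lem:expansion}\ref{i:sparse} provides a point~$\xi_{1}$
  in the same fibre as~$\xi$ such that neither $\xi_{1}$
  nor~$\xi_{1}g$ is adjacent to~$\eta$.  It also provides a
  point~$\eta_{1}$ in the same fibre as~$\eta$ that is adjacent to
  none of $\xi$, $\xi g$, $\xi_{1}$ and~$\xi_{1}g$.  Put
  \[
  u = e_{\xi} - e_{\xi_{1}}, \qquad a = u - ug, \qquad b = e_{\eta} -
  e_{\eta_{1}}.
  \]
  As $\xi$ and~$\eta$ are adjacent, the points $\xi g$, $\xi_{1}$
  and~$\xi_{1}g$ differ from~$\xi$, and $\eta_{1} \neq \eta$.  So $a$
  and~$b$ are as required.  For~\ref{i:ind-all}, omit the conditions
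  involving~$g$ and take $a = u$.
\end{proof}

\begin{prop}
  \label{prop:layer}
  \begin{enumerate}
  \item \label{i:Frattini}
    We have $K_{m+1} \leq B_{m}'$.  In particular, $d(P_{m+1}) =
    d(P_{m})$.
  \item \label{i:criterion}
    Let $m \geq 1$ and let $N$ be a subgroup of~$P_{m+1}$ normalized
    by~$B_{m}$.  Suppose that, for every $(\xi,\eta) \in A_{m}$, there
    exists $g \in N$ such that $\xi g$ is not adjacent to~$\eta$.
    Then $K_{m+1} \leq N$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $K = K_{m+1}$ and $B = B_{m}$.

  \ref{i:Frattini}~By Lemmas~\ref{lem:commutator}
  and~\ref{lem:indicator}\ref{i:ind-all}, $K = B'[K,B]$.  Hence $K =
  B' \leq \Phi(P_{m+1})$ by Lemma~\ref{lem:Nakayama}.

  \ref{i:criterion}~Given an arc $(\xi,\eta)$, choose $g \in N$ as in
  the hypothesis, and choose $a = u - ug$ and~$b$ by
  Lemma~\ref{lem:indicator}\ref{i:ind-g}.  Let $\tilde{u}, \tilde{b}
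  \in B$ be preimages of $u$ and~$b$.  Then $\tilde{a} =
  [g,\tilde{u}]$ is a preimage of~$a$ that lies in~$N$.  Hence
  $[\tilde{a},\tilde{b}]$ lies in $N \cap K$, and it represents
  $\theta(e_{(\xi,\eta)})$.  These classes generate $K/[K,B]$, so $K =
  (N \cap K)[K,B]$.  Now apply Lemma~\ref{lem:Nakayama}.
\end{proof}

This completes the recursion.  We define
\[
G = \varprojlim P_{m} \qquad \text{and} \qquad M_{m} = \ker(G \to
P_{m}).
\]
Then $G$ is a $2$-generator pro-$p$ group, the~$M_{m}$ intersect
trivially, and $G$ acts on every~$\Omega_{m}$.  We regard
$\delta_{m}$, $\gamma_{m}$ and~$\varepsilon_{m}$ as defined on~$G$.
For $m \geq 1$, the image of~$M_{m-1}$ in~$P_{m}$ contains~$I_{m}$,
and its image in~$P_{m+1}$ contains~$B_{m}$.

\begin{cor}
  \label{cor:derived}
  For each $n \geq 0$, the group $M_{n}/M_{n+1}$ is infinite and
  $M_{n+1} \leq M_{n}'$.
\end{cor}

\begin{proof}
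  The group $M_{n}/M_{n+1} \cong K_{n+1}$ contains the infinite
  group~$I_{n+1}$.  For $m > n$,
  Proposition~\ref{prop:layer}\ref{i:Frattini} gives $M_{m} \leq
  M_{m-1}'M_{m+1} \leq M_{n}'M_{m+1}$.  Hence $M_{n+1} \leq
  \bigcap_{k} M_{n}'M_{k} = M_{n}'$.
\end{proof}


\section{Subnormal subgroups}
\label{sec:subnormal}

We retain the notation of Section~\ref{sec:construction}.  Our first
aim is to show that $G$ acts faithfully on the tower of graphs.

\begin{lemma}
  \label{lem:pins}
  If $m \geq n + |\Omega_{n}|$, then $T_{m}$ pins level~$n$.  In
  particular, $n(m)$ is defined for all large~$m$ and tends to
  infinity.
\end{lemma}

\begin{proof}
  By~\eqref{eq:difference}, an element~$g$ that fixes two points
  $(\zeta,z)$ and~$(\zeta,z+v)$ of a fibre fixes~$\zeta$ and satisfies
  $vg = v$.  We use this observation twice.  The \emph{$k$-ball} about
  a point of~$\Omega_{j}$ will mean the set of points at distance at
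  most~$k$ from it in $(\Omega_{j},E_{j})$.

  Let $g \in P_{m-1}$ fix the arc $\bigl( (\omega,y), (\omega,y+v)
  \bigr) \in T_{m}$.  As $v$ is injective, $g$ fixes the $1$-ball
  about $\omega \in \Omega_{m-1}$ pointwise.

  We claim that if $k \geq 1$ and $g$ fixes pointwise the $k$-ball
  about $\xi \in \Omega_{j+1}$, then it fixes pointwise the
  $(k+1)$-ball about the image~$\bar{\xi}$ of~$\xi$ in~$\Omega_{j}$.
  It fixes the $k$-ball about~$\bar{\xi}$ pointwise because walks
  lift.  Let $w$ be at distance exactly $k+1$ from~$\bar{\xi}$, and
  let $\rho$, $\zeta$,~$w$ be the last three vertices of a shortest
  walk from~$\bar{\xi}$ to~$w$.  Then $w \in E_{j}(\zeta)$ but $w
  \notin E_{j}(\rho)$.  Lift the walk, starting at~$\xi$, as far as a
  point~$(\zeta,z)$.  Since $w \notin E_{j}(\rho)$, we may replace
  this last point by $(\zeta,z+e_{w})$ and still have a walk.  Both
  points lie in the $k$-ball about~$\xi$, so $e_{w}g = e_{w}$.  Thus
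  $g$ fixes~$w$, which proves the claim.

  By induction, $g$ fixes pointwise an $(m-n)$-ball in~$\Omega_{n}$.
  This ball is the whole of~$\Omega_{n}$.
\end{proof}

\begin{prop}
  \label{prop:faithful}
  Every non-identity element of~$G$ acts non-trivially on
  some~$\Omega_{m}$.
\end{prop}

\begin{proof}
  Let $U_{n}$ be the kernel of the action of~$G$ on~$\Omega_{n}$.  The
  $U_{n}$ form a descending chain and $U_{n}/M_{n} = C_{n}$.  Put $U =
  \bigcap_{n} U_{n}$ and let $g \in U$.  Take~$m$ such that $n = n(m)$
  is defined.

  As $g$ acts trivially on~$\Omega_{m+1}$, we have $\gamma_{m}(g) = 0$
  by~\eqref{eq:action}.  Every vertex is the end of some arc
  in~$E_{m}$, so \eqref{eq:gamma} shows first that $\delta_{m}(g)
  \equiv 0 \pmod{q_{m}}$ and then that $\varepsilon_{m}(g) = 0$.
  By~\eqref{eq:epsilon}, the image of~$g$ in~$P_{n}$ lies
  in~$\Phi(C_{n})$.  In view of Lemma~\ref{lem:pins}, we conclude that
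  $U \leq \Phi(U_{n})M_{n}$ for infinitely many~$n$.

  Let $W$ be an open normal subgroup of~$G$.  By compactness, $U_{n}
  \leq UW$ and $M_{n} \leq W$ for all large~$n$.  Therefore $U \leq
  \Phi(UW)W = \Phi(U)W$.  As $W$ is arbitrary, $U = \Phi(U)$ and so $U
  = \1$.
\end{proof}

\begin{thm}
  \label{thm:normalized}
  Let $N$ be a non-trivial subgroup of~$G$ that is normalized by
  some~$M_{k}$.  Then $N$ contains some~$M_{n}$.
\end{thm}

\begin{proof}
  Let $N_{m}$ be the image of~$N$ in~$P_{m}$, and let $\Sigma_{m}$ be
  the set of points of~$\Omega_{m}$ moved by some element of~$N$.  We
  first observe that
  \begin{equation}
    \label{eq:unit}
    \text{if $m > k$ and $w \in \Sigma_{m}$, then $a(w) = 1$ for some
      $a \in N_{m} \cap I_{m}$.}
  \end{equation}
  Indeed, let $g \in N_{m}$ move~$w$.  Choose $w_{1}$ in the same
  fibre as~$w$ with $w_{1} \notin \{w, wg^{-1}\}$, and put $u = e_{w}
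  - e_{w_{1}}$.  Since $I_{m}$ normalizes~$N_{m}$, the commutator $a =
  [g,u] = u - ug$ lies in $N_{m} \cap I_{m}$, and $a(w) = 1$.

  \emph{Step 1: $\Sigma_{m} = \Omega_{m}$ for all large~$m$.}  Let $m
  > k$ and $\omega \in \Omega_{m}$.  If $\omega \in \Sigma_{m}$, then
  clearly $F_{\omega} \subseteq \Sigma_{m+1}$.  The same conclusion
  holds if $E_{m}(\omega)$ meets~$\Sigma_{m}$, because then $N$
  induces a non-trivial translation on~$F_{\omega}$ by \eqref{eq:unit}
  and~\eqref{eq:translation}.

  By Proposition~\ref{prop:faithful}, we may fix $j > k$ with
  $\Sigma_{j} \neq \varnothing$.  For $m \geq j$, let $\Delta_{m}$ be
  the set of points of~$\Omega_{j}$ whose entire preimage
  in~$\Omega_{m}$ lies in~$\Sigma_{m}$.  Then $\Delta_{j} \neq
  \varnothing$ and $\Delta_{m} \subseteq \Delta_{m+1}$.  Suppose that
  $(\rho,\zeta) \in E_{j}$ and $\zeta \in \Delta_{m}$.  If $\omega \in
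  \Omega_{m}$ lies above~$\rho$, then $E_{m}(\omega)$ contains a point
  above~$\zeta$, by Lemma~\ref{lem:expansion}\ref{i:lift}, and so
  meets~$\Sigma_{m}$.  Hence $\rho \in \Delta_{m+1}$.  Since there is
  a walk from every point of~$\Omega_{j}$ to~$\Delta_{j}$, it follows
  that $\Delta_{m} = \Omega_{j}$ for all large~$m$, as required.

  \emph{Step 2: if $m > k$ and $\Sigma_{m} = \Omega_{m}$, then
    $K_{m+2} \leq N_{m+2}$.}  The group~$N_{m+2}$ is normalized
  by~$B_{m+1}$.  By Proposition~\ref{prop:layer}\ref{i:criterion}, it
  suffices to find, for each $(\xi,\eta) \in A_{m+1}$, an element
  of~$N$ that sends~$\xi$ to a point not adjacent to~$\eta$.  Recall
  that $N$ acts on~$\Omega_{m+1}$ through~$N_{m}$.

  Suppose first that $(\xi,\eta) \in E_{m+1}$, say $\xi = (\omega,y)$
  and $\eta = (\zeta,z)$.  Choose $w \in E_{m}(\omega) \cap
  E_{m}(\zeta)$ and take~$a$ as in~\eqref{eq:unit}.  The
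  $w$-coordinate of~$\xi a$ is $y(w) + 1 \neq z(w)$, so $\xi a$ is not
  adjacent to~$\eta$.

  Otherwise $\xi = (\omega,y)$ and $\eta = (\omega,y+v)$.  Choose any
  $w \in E_{m}(\omega)$.  Taking a multiple of the element
  in~\eqref{eq:unit}, we find $a \in N_{m} \cap I_{m}$ with $a(w)
  \equiv v(w) \pmod{q_{m}}$.  Then $\xi a$ and~$\eta$ lie in the same
  fibre and have the same $w$-coordinate, so they are not adjacent.

  By the two steps, there exists~$n$ such that $K_{m} \leq N_{m}$ for
  all $m > n$.  In other words, $M_{m-1} \leq NM_{m}$ for all $m > n$.
  Hence $M_{n} \leq \bigcap_{m} NM_{m} = N$.
\end{proof}

Induction along a subnormal series now gives:

\begin{cor}
  \label{cor:subnormal}
  Every non-trivial subnormal subgroup of~$G$ contains some~$M_{n}$.
\end{cor}


\section{Groups with prescribed proper quotients}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
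  Let $L$ be the free pro-$p$ group of rank~$2$.  By the Schreier
  formula, $L$ has open normal subgroups that are free of arbitrarily
  large rank, so one of them, $L_{n}$ say, maps onto~$Y_{n}$.  Let
  $R_{n}$ be the core in~$L$ of the kernel of this map and put $X_{n}
  = L/R_{n}$.  The open subgroup $L_{n}/R_{n}$ of~$X_{n}$ maps
  onto~$Y_{n}$ and embeds in a finite direct power of~$Y_{n}$.
  Construct~$G$ from the sequence~$(X_{n})$.  Parts~\ref{i:subnormal}
  and~\ref{i:layers} are Corollaries~\ref{cor:subnormal}
  and~\ref{cor:derived}.

  For $\sigma \in S_{j}$, the map $\chi_{\sigma} \colon (g,\mu,x)
  \mapsto x(\sigma)$ is a homomorphism from the stabilizer of~$\sigma$
  in~$P_{j+1}$ to~$X_{j}$.  It is surjective by~\eqref{eq:onto}.
  Since $S_{j} \neq \varnothing$ for $j \geq 1$, this
  proves~\ref{i:lower}.

  On the open subgroup~$C_{n}$ of~$P_{n}$, the cocycle~$\delta_{n}$ is
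  a homomorphism, as are the maps induced by the~$\chi_{\sigma}$ for
  $\sigma \in S_{j}$ and $j < n$.  If $g \in C_{n}$ lies in all their
  kernels, then $\delta_{j}(g) = 0$ for every $j \leq n$
  by~\eqref{eq:mass}.  It follows successively that $g$ has trivial
  image in $P_{0}, P_{1}, \dots, P_{n}$.  Hence $C_{n}$ embeds in
  $\Zp^{\Omega_{n}} \times \prod_{1 \leq j < n} X_{j}^{S_{j}}$, which
  proves~\ref{i:upper}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:variety} and~\ref{thm:JNN}]
  Write $\V = \bigcup_{i} \V_{i}$, where $\V_{1} \subseteq \V_{2}
  \subseteq \cdots$ are proper varieties containing~$\Zp$.  Consider
  the groups $L/R$, where $L$ is a free pro-$p$ group of finite rank
  and, for some~$i$ and some open normal subgroup~$H$ of~$L$, the
  subgroup~$R$ is the smallest normal subgroup of~$H$ with $H/R \in
  \V_{i}$.  There are countably many such groups.  They are virtually
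  in~$\V$, and every finitely generated pro-$p$ group that is
  virtually in~$\V$ is a quotient of one of them.  List them as
  $Y_{1}, Y_{2}, \dots$ and apply Theorem~\ref{thm:main}.

  Being virtually in~$\V$ is preserved by subgroups, quotients and
  finite direct products.  So by parts \ref{i:subnormal}
  and~\ref{i:upper}, every proper quotient of an open subgroup of~$G$
  is virtually in~$\V$; it is also finitely generated.  By
  part~\ref{i:lower}, every such group occurs.

  Suppose that an open subgroup~$U$ of~$G$, of index~$k$ say, belongs
  to~$\V_{i}$.  As $\V_{i}$ is proper, it omits some finite
  $p$-group~$Q$.  The finite group~$Q^{k}$ is a quotient of an open
  subgroup~$H$ of~$G$.  The image of $H \cap U$ in~$Q^{k}$ has index
  at most $k < p^{k}$, so it projects onto one of the $k$~factors.
  Then $Q \in \V_{i}$, a contradiction.  Thus $G$ is hereditarily just
  non-(virtually~$\V$).

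  Finally, a non-trivial subnormal subgroup~$N$ of~$G$ contains
  some~$M_{n}$.  By part~\ref{i:layers}, $N/M_{n+1}$ is an infinite
  proper quotient of~$N$, and the $j$th derived subgroup of~$N$
  contains $M_{n+j} \neq \1$.  So $N$ is neither just infinite nor
  soluble.  This proves Theorem~\ref{thm:variety}.  In particular $G$
  is Fitting-free, and Theorem~\ref{thm:JNN} follows on taking for~$\V$
  the variety of nilpotent pro-$p$ groups of class at most~$c$.
\end{proof}

The definitions in~\cite{KQ} also apply to discrete groups.  The next
result shows that the groups constructed for Theorem~\ref{thm:JNN}
remain hereditarily \JNNcF\ when their topology is forgotten.  They
are of course uncountable, and we make no claim here about finitely
generated discrete groups.

\begin{prop}
  \label{prop:abstract}
  In Theorem~\ref{thm:main}, suppose that each~$Y_{n}$ has finite
  rank.  Let $U$ be an abstract subgroup of finite index in~$G$, and
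  let $N$ be a non-trivial abstract normal subgroup of~$U$.  Then $N$
  contains some~$M_{n}$.
\end{prop}

\begin{proof}
  By Serre's theorem \cite[Theorem~1.17]{DDMS}, $U$ is open.  So the
  closure~$H$ of~$N$ lies in~$U$ and contains some~$M_{n}$.  Now
  $M_{n+1} \leq H'$ and $G/M_{n+1}$ has finite rank, so $H$ is
  finitely generated.  As $N$ is dense in~$H$, we may choose
  topological generators $h_{1}, \dots, h_{d}$ of~$H$ from~$N$.  Every
  element of the closed derived subgroup~$H'$ is a product
  $[x_{1},h_{1}] \cdots [x_{d},h_{d}]$ with all $x_{i} \in H$ (see the
  proof of \cite[Proposition~1.19]{DDMS}).  Since $H$ normalizes~$N$,
  we obtain $M_{n+1} \leq H' \leq N$.
\end{proof}

We finish with the simplest form of the construction, which
corresponds to the case $c = 0$.

\begin{example}
  Fix a power $q > 8$ of~$p$.  In Section~\ref{sec:construction},
  replace $\Zp$ by~$\Z/q\Z$, take $q_{m} = q$, and take $S_{m} = T_{m}
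  = \varnothing$ at every level.  The groups~$X_{m}$, the
  integers~$r_{m}$ and the cocycles~$\varepsilon_{m}$ then disappear.
  Thus $P_{m+1}$ is the finite $p$-group of pairs $(g,\mu) \in P_{m}
  \ltimes (\Z/q\Z)^{\Omega_{m+1}}$ satisfying~\eqref{eq:mass}.

  The proofs of Lemmas~\ref{lem:expansion}, \ref{lem:commutator}
  and~\ref{lem:indicator} and of Proposition~\ref{prop:layer} apply
  with $\Z/q\Z$ as coefficient ring.  Faithfulness is now immediate:
  an element~$g$ that acts trivially at every level satisfies
  $\delta_{m}(g) = 0$ for all~$m$, by \eqref{eq:gamma}
  and~\eqref{eq:action}, and so $g = 1$.  Hence the proof of
  Theorem~\ref{thm:normalized} applies as well.  Since the~$M_{n}$ are
  now open and strictly decreasing, $\varprojlim P_{m}$ is a
  $2$-generator hereditarily just infinite pro-$p$ group.
\end{example}


\end{document}
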